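\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Global hyperbolicity and the Lorentzian metrization of topological ordered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Global hyperbolicity of a Kunzinger--S\"amann Lorentzian length space is known to depend only on the topology and on the causal relation. We show that the metric, the chronological relation and the Lorentzian distance need not be given at all. A second countable topological ordered space underlies a globally hyperbolic Lorentzian length space if and only if it is globally hyperbolic, its order has no gaps, and the interior of the order satisfies push-up and approximates every point from both sides. The metric can always be chosen proper, and the Lorentzian distance regular and finitely compact. This is a Lorentzian counterpart of the Bing--Moise theorem on convex metrics. The same construction shows that every second countable globally hyperbolic Lorentzian length space is a uniform limit of regular ones with the same metric and causal structure.
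\end{abstract}

\section{Introduction}

Synthetic Lorentzian geometry describes a spacetime by several objects at once. In the theory of Kunzinger and S\"amann \cite{KS} they are a metric $\rho$, a chronological relation $I$, a causal relation $J$ and a Lorentzian distance $d$, and their definition of global hyperbolicity involves $\rho$ explicitly. Minguzzi \cite{Min23} proved that for Lorentzian length spaces this dependence is only apparent, as the definition agrees with one that makes sense in Nachbin's theory of topological ordered spaces \cite{Nac}.

That result starts from a space in which $\rho$, $I$ and $d$ are already present and compatible with one another. It leaves open whether their existence places hidden restrictions on the topology and the order. The aim of this work is to determine all such restrictions, and to construct $\rho$, $I$ and $d$ whenever they are met.

Let us fix the terminology. A {\em topological preordered space} $(M,\mathscr{T},J)$ is a non-empty topological space with a reflexive and transitive relation $J\subset M\times M$. We write $x\le y$ for $(x,y)\in J$, and $x<y$ if moreover $x\ne y$. The relation is an {\em order} if it is antisymmetric, and it is {\em closed} if it is closed in $M\times M$. A closed order forces the topology to be Hausdorff. A map is {\em isotone} if it preserves $\le$, and a {\em chain} is a set any two points of which are comparable. The following definition comes from \cite{Min13b}.

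\begin{definition}
The space $(M,\mathscr{T},J)$ is {\em globally hyperbolic} if
\begin{itemize}
\item[($\star$)] $J$ is a closed order, and $J(K):=J^+(K)\cap J^-(K)$ is compact whenever $K$ is compact.
\end{itemize}
\end{definition}

We shall need two further properties, which also involve only $\mathscr{T}$ and $J$. Set $I:=\Int J$ and write $x\ll y$ for $(x,y)\in I$.
\begin{itemize}
\item[($\delta$)] If $x<y$, there is $z$ such that $x<z<y$.
\item[($\chi$)] We have $I\circ J\cup J\circ I\subset I$ (push-up), and every $x$ is an accumulation point of both $I^+(x)$ and $I^-(x)$.
\end{itemize}

Our main result, Thm.\ \ref{main}, states that a second countable space underlies a globally hyperbolic Lorentzian length space if and only if ($\star$), ($\delta$) and ($\chi$) hold. It also shows that three properties which are often assumed cost nothing at the level of the causal structure. One can always arrange that $\rho$ is proper, that maximizers between chronologically related points are timelike (regularity), and that the space is finitely compact in Busemann's sense.

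\section{Global hyperbolicity and auxiliary structures}

Let us review what has been obtained from global hyperbolicity so far, and from which data.

On a smooth spacetime, Geroch \cite{Ger} proved that it is equivalent to the existence of a Cauchy time function. The equivalence was extended to closed cone structures by Bernard and Suhr \cite{BS} and by Minguzzi \cite{Min19}. In the smooth case, global hyperbolicity is also equivalent to the existence of a time function with complete null distance \cite{SV,BG2}, and to some forms of order completeness \cite{Min26a}.

Without a manifold, the starting point for us is the following theorem \cite[Thm.\ 3.7, Cor.\ 3.8]{Min23}.

\begin{theorem}[Minguzzi]\label{ming}
A Lorentzian length space is globally hyperbolic in the sense of \cite{KS} if and only if its topology and causal relation satisfy $(\star)$.
\end{theorem}

The version for pre-length spaces given there assumes causal path connectedness and a local bound on the $\rho$-length of causal curves ($\rho$-compatibility). Cauchy time functions were obtained by Burtscher and Garc\'ia-Heveling \cite{BG1} for Lorentzian length spaces with a proper metric, and by Minguzzi \cite{Min25} for the Lorentzian metric spaces of \cite{BMS}.

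The closest recent work is \cite{Min26b}. It shows that Lorentzian length spaces give rise to continuous posets, and that globally hyperbolic posets with dense order have compact connected chains between related points and, under a countability condition, Cauchy time functions. Conformal changes of a given Lorentzian distance were studied in \cite{MMSZ}. To the best of our knowledge, the existence of a continuous and intrinsic Lorentzian distance with prescribed topology and order has not been established before.

In positive signature the corresponding question is Menger's convexification problem. Bing \cite{Bing} and Moise \cite{Moi} solved it by showing that every locally connected metrizable continuum has a geodesic metric. We borrow the question from them, but not the method.

\section{Global hyperbolicity for topological ordered spaces}

We first construct the metric. This step uses neither curves nor a chronological relation. It relies on two known facts about a closed preordered space.
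\begin{itemize}
\item[(F1)] If $K$ is compact, then $J^\pm(K)$ are closed \cite[p.\ 44]{Nac}.
\item[(F2)] Let the space be Hausdorff, locally compact and $\sigma$-compact. If $A=J^-(A)$ and $B=J^+(B)$ are closed and disjoint, there is a continuous isotone $f\colon M\to[0,1]$ with $f|_A=0$ and $f|_B=1$.
\end{itemize}
The second combines the normality theorem of \cite{Min13a} with Nachbin's version of Urysohn's lemma \cite{Nac}. A metric is {\em proper} if its closed balls are compact.

\begin{definition}
An {\em adapted pair} $(\rho,t)$ consists of a proper metric $\rho$ inducing $\mathscr{T}$ and a $1$-Lipschitz function $t\colon M\to\mathbb{R}$ such that
\begin{equation}\label{enc}
x\le y\quad\Longleftrightarrow\quad \rho(x,y)=t(y)-t(x).
\end{equation}
\end{definition}

Condition (\ref{enc}) is what Sormani and Vega \cite{SV} call encoding causality. In the next proof, the countable representation of the order is a standard argument which goes back to Levin \cite{Lev}. The idea of building a metric from isotone functions is that of Carruth's theorem for compact spaces \cite{Car}. The point here is that properness corresponds exactly to the compactness condition in ($\star$).

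\begin{theorem}\label{pair}
A Hausdorff, locally compact and second countable topological preordered space satisfies $(\star)$ if and only if it admits an adapted pair.
\end{theorem}

\begin{proof}
Let $(\rho,t)$ be adapted. By (\ref{enc}), $J$ is closed and antisymmetric. If $K$ is compact, then $J(K)$ is closed by (F1). It is also bounded, since $x\le z\le y$ with $x,y\in K$ gives $\rho(x,z)\le t(y)-t(x)\le\diam K$. Thus it is compact.

Conversely, assume ($\star$). If $x\not\le y$, then (F2) applied to $J^-(y)$ and $J^+(x)$ gives a continuous isotone $f\colon M\to[0,1]$ with $f(x)>f(y)$. The open sets $\{(x',y'):f(x')>f(y')\}$ so obtained cover the complement of $J$, which is Lindel\"of. Hence there are continuous isotone functions $f_n\colon M\to[0,1]$, $n\ge 1$, such that
\[
x\le y\quad\Longleftrightarrow\quad f_n(x)\le f_n(y)\ \text{ for every } n.
\]

Since $J(J(K))=J(K)$, by ($\star$) we can exhaust $M$ with non-empty compact sets $K_n=J(K_n)$ such that $K_n\subset\Int K_{n+1}$. The compact set $A_n=K_{n+2}\setminus\Int K_{n+1}$ does not meet $K_n$. So for $x\in A_n$ one of the following cases applies.
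\begin{itemize}
\item If $x\notin J^-(K_n)$, we apply (F2) to $J^-(K_n)$ and $J^+(x)$.
\item If $x\notin J^+(K_n)$, we apply (F2) to $J^-(x)$ and $J^+(K_n)$, and subtract $1$.
\end{itemize}
In either case we get a continuous isotone function $g$ with $g|_{K_n}=0$ and $|g(x)|=1$. Finitely many of the sets $\{|g|>1/2\}$ cover $A_n$. Multiplying the corresponding functions by $2n$, we obtain a finite family $G_n$ of continuous isotone functions which vanish on $K_n$ and satisfy $\sum_{g\in G_n}|g|\ge n$ on $A_n$.

Let $F$ be the countable family formed by the functions $2^{-n}f_n$ and by the members of all the $G_n$, and set
\[
\rho(x,y)=\sum_{f\in F}|f(y)-f(x)|,\qquad t=\sum_{f\in F}f .
\]
On $K_m$ only the $G_n$ with $n<m$ contribute. So the series converge locally uniformly, and $\rho$ and $t$ are continuous. By antisymmetry the $f_n$ separate points, hence $\rho$ is a metric. Clearly $|t(y)-t(x)|\le\rho(x,y)$. The equality $t(y)-t(x)=\rho(x,y)$ holds if and only if $f(x)\le f(y)$ for all $f\in F$, that is, if and only if $x\le y$.

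Finally, let $o\in K_1$. A point $x\notin K_{m+1}$ belongs to $A_n$ for some $n\ge m$, so $\rho(o,x)\ge m$. Therefore the closed $\rho$-balls, which are $\mathscr{T}$-closed, are $\mathscr{T}$-compact. The identity $(M,\mathscr{T})\to(M,\rho)$ is continuous, so it is a homeomorphism on each of them. As a $\rho$-convergent sequence lies in a ball, the two topologies coincide.
\end{proof}

\begin{corollary}\label{ger}
Let $(\rho,t)$ be an adapted pair and let $K$ be compact.
\begin{itemize}
\item[(i)] Every continuous isotone curve $\sigma\colon[a,b]\to M$ has $\rho$-length equal to $\rho(\sigma(a),\sigma(b))$. In particular, the length is at most $\diam K$ if $\sigma$ lies in $K$.
\item[(ii)] The sets $J^+(K)\cap\{t\le c\}$ and $J^-(K)\cap\{t\ge c\}$ are compact for every $c\in\mathbb{R}$.
\item[(iii)] The function $t$ is a Cauchy time function. That is, $x<y$ implies $t(x)<t(y)$, and $t$ maps every continuous isotone curve $\sigma\colon(a,b)\to M$ without endpoints onto $\mathbb{R}$.
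\end{itemize}
\end{corollary}

\begin{proof}
By (\ref{enc}), $t$ is an isometry on every chain. This gives (i) and the first claim of (iii). It also shows that the sets in (ii), which are closed by (F1), are bounded. If $t\circ\sigma$ is bounded above, then $\sigma(s)$ is Cauchy for $s\to b$, so $\sigma$ has a future endpoint. The past case is dual.
\end{proof}

Thus, for these topologies, the $\rho$-compatibility assumed in \cite[Thm.\ 3.7]{Min23} can always be achieved by a change of metric, and no continuous causal curve is lost in the change. Moreover, the existence of a Cauchy time function requires nothing beyond ($\star$).

\subsection{Paths}

In this subsection $(M,\mathscr{T},J)$ is second countable and satisfies ($\star$), ($\delta$) and ($\chi$).

The relation $I$ is open and transitive. It is irreflexive, since $x\ll x$ would give a neighborhood $U$ of $x$ with $U\times U\subset J$, hence $U=\{x\}$, against ($\chi$). Every point lies in an open set $I^+(p)\cap I^-(q)\subset J(\{p,q\})$, so $M$ is locally compact. We can therefore fix an adapted pair $(\rho,t)$.

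A {\em path} from $x$ to $y$, where $x\le y$, is an isotone map $\gamma\colon[t(x),t(y)]\to M$ with endpoints $x$ and $y$ such that $t(\gamma(s))=s$. It is an isometric embedding, and we identify it with its image. Equivalently, a path is a chain that $t$ maps onto a compact interval. In particular, every continuous isotone curve $[a,b]\to M$ is a monotone reparametrization of a path. We write $\gamma[p,q]$ for the subpath between two points $p\le q$ of $\gamma$. A non-constant path is {\em timelike} if $\gamma(s)\ll\gamma(s')$ whenever $s<s'$.

Let $\hat\gamma\colon\mathbb{R}\to M$ be the extension of $\gamma$ which is constant before $t(x)$ and after $t(y)$. We write $\gamma_n\to\gamma$ if $\hat\gamma_n\to\hat\gamma$ uniformly.

\begin{lemma}\label{limit}
If $\gamma_n$ is a path from $x_n$ to $y_n$, with $x_n\to x$ and $y_n\to y$, then a subsequence converges to a path from $x$ to $y$.
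\end{lemma}

\begin{proof}
The maps $\hat\gamma_n$ are $1$-Lipschitz, take values in a fixed ball, and are locally constant outside a fixed compact interval. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly. The limit is isotone because $J$ is closed. It equals $x$ for $s\le t(x)$ and $y$ for $s\ge t(y)$, and in between its composition with $t$ is the identity.
\end{proof}

The first statement below is a classical argument on maximal chains, see \cite{Ward} and \cite[Thm.\ 36]{Min26b}.

\begin{proposition}\label{paths}
If $x\le y$, there is a path from $x$ to $y$. If $x\ll y$, there is a timelike one.
\end{proposition}

\begin{proof}
Let $C$ be a maximal chain in the compact set $J^+(x)\cap J^-(y)$. It contains $x$ and $y$. The closure of a chain is a chain, so $C$ is compact. If $t(C)\ne[t(x),t(y)]$, there are points $p<q$ of $C$ such that every point of $C$ lies in $J^-(p)\cup J^+(q)$. Then ($\delta$) allows us to enlarge $C$, a contradiction. So $C$ is a path.

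Now let $x\ll y$ and $\eta>0$. We claim that there are points $x=z_0\ll z_1\ll\dots\ll z_m=y$ with $\rho(z_{i-1},z_i)<\eta$. By ($\chi$) we can choose $w_1\in I^+(x)\cap I^-(y)$ with $\rho(x,w_1)<\eta/3$. On a path from $w_1$ to $y$, take points $w_1\le\dots\le w_m=y$ with consecutive distances less than $\eta/3$. Suppose that $i<m$ and $z_{i-1}\ll w_i$, as is the case for $i=1$. By ($\chi$) there is $z_i\in I^+(z_{i-1})\cap I^-(w_i)$ with $\rho(z_i,w_i)<\eta/3$, and by push-up $z_i\ll w_{i+1}$. At the last step we get $z_{m-1}\ll y$, and the claim follows.

Apply the claim repeatedly to consecutive points, with $\eta=2^{-k}$ at the $k$-th stage. We obtain a set $D\subset J^+(x)\cap J^-(y)$ which contains $x$ and $y$, whose distinct points are chronologically related, and such that $t(D)$ is dense in $[t(x),t(y)]$. Its closure is a compact chain, hence a path from $x$ to $y$. Between any two distinct points of this path there are two distinct points of $D$, so the path is timelike by push-up.
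\end{proof}

\begin{remark}
If $M$ is connected, $\rho$ can be taken to be the null distance $\hat\rho$ of $t$ \cite{SV}. This is the infimum of $\sum_i|t(z_i)-t(z_{i-1})|$ over the finite sequences from $x$ to $y$ whose consecutive points are comparable. Indeed, $\rho\le\hat\rho$ with equality on $J$, and the $\hat\rho$-diameter of $I^+(p)\cap I^-(q)$ is at most $2(t(q)-t(p))$. Hence $\hat\rho$ is finite, induces $\mathscr{T}$, is proper and satisfies (\ref{enc}). This extends the existence part of the theorem of \cite{BG2} from smooth spacetimes to the present spaces.
\end{remark}

\section{Lorentzian distances for topological ordered spaces}

We keep the assumptions and notation of the previous subsection. We also fix a point $o$, normalize $t(o)=0$, and let $B_n$ be the closed ball of radius $n$ about $o$. Note that $|t|\le n$ on $B_n$. Since $I$ is open, it is the union of an increasing sequence of compact sets $P_n\subset B_n\times B_n$.

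The distance will be obtained by maximizing a length, as for the Lorentzian length structures of \cite[App.\ A]{AGKS}. The difficulty is to find a length for which the maximum is continuous and is positive exactly on $I$.

\begin{definition}
A {\em length functional} assigns a number $L(\gamma)\in[0,\infty)$ to each path $\gamma$, say from $x$ to $y$, in such a way that
\begin{itemize}
\item[(L1)] $L(\gamma)=L(\gamma[x,z])+L(\gamma[z,y])$ for every point $z$ of $\gamma$,
\item[(L2)] $\limsup L(\gamma_n)\le L(\gamma)$ whenever $\gamma_n\to\gamma$,
\item[(L3)] $L(\gamma)>0$ implies $x\ll y$.
\end{itemize}
We let $d_L(x,y)$ be the supremum of $L$ over the paths from $x$ to $y$ if $x\le y$, and zero otherwise. A path which attains the supremum is an {\em $L$-maximizer}.
\end{definition}

Finite sums and non-negative multiples of length functionals are length functionals. So is the sum of a series of length functionals, provided that for each compact set it converges uniformly on the paths contained in that set.

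\begin{proposition}\label{cont}
Let $L$ be a length functional.
\begin{itemize}
\item[(i)] For a path $\gamma$ starting at $x$, the function $z\mapsto L(\gamma[x,z])$ is continuous on $\gamma$.
\item[(ii)] Any two points $x\le y$ are joined by an $L$-maximizer, and its subpaths are $L$-maximizers.
\item[(iii)] The function $d_L$ is finite and continuous, vanishes outside $I$, and satisfies $d_L(x,z)\ge d_L(x,y)+d_L(y,z)$ for $x\le y\le z$.
\end{itemize}
\end{proposition}

\begin{proof}
By (L1), constant paths have zero length. If $z_n\to z$ on $\gamma$, the subpaths between $z_n$ and $z$ converge to a constant path, so their lengths tend to zero by (L2). With (L1) this proves (i).

By Prop.\ \ref{paths}, Lemma \ref{limit} and (L2), the supremum defining $d_L$ is attained, and so it is finite. Concatenation of paths gives the reverse triangle inequality and the statement on subpaths. By (L3), $d_L$ vanishes outside $I$.

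Let $(x_n,y_n)\to(x,y)$ and $d_L(x_n,y_n)\to\ell\in(0,\infty]$. A subsequence of the maximizers from $x_n$ to $y_n$ converges to a path from $x$ to $y$, so $\ell\le d_L(x,y)$ by (L2). Thus $d_L$ is upper semi-continuous.

For lower semi-continuity, let $d_L(x,y)>2\eta>0$ and let $\gamma$ be a maximizer from $x$ to $y$. By (i) there are points $p\le q$ of $\gamma$ with $L(\gamma[x,p])=L(\gamma[q,y])=\eta$. By (L3), the open set $I^-(p)\times I^+(q)$ contains $(x,y)$. On this set $d_L\ge L(\gamma[p,q])=d_L(x,y)-2\eta$.
\end{proof}

We now need a supply of length functionals. Call {\em skeleton} a compact set, possibly empty, which is contained in a finite union of timelike paths. For a skeleton $\Sigma$, let $L_\Sigma(\gamma)$ be the Lebesgue measure of $\{s:\gamma(s)\in\Sigma\}$, namely the time that $\gamma$ spends in $\Sigma$.

\begin{lemma}\label{skel}
For every skeleton $\Sigma$, $L_\Sigma$ is a length functional. Moreover, for every compact set $Q\subset I$ and every $\eta>0$ there is a skeleton $\Sigma$ such that each pair $(x,y)\in Q$ is joined by a path $\gamma$ with
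\[
L_\Sigma(\gamma)\ge t(y)-t(x)-\eta .
\]
\end{lemma}

\begin{proof}
Property (L1) is clear. Let $\gamma_n\to\gamma$. If $\gamma_n(s)$ is defined and lies in $\Sigma$ for infinitely many $n$, then $\gamma(s)$ is defined and lies in $\Sigma$. As the domains are uniformly bounded, (L2) follows from Fatou's lemma. If $L_\Sigma(\gamma)>0$, then $\gamma$ has two distinct points on the same timelike path, and push-up gives (L3).

For $(x,y)\in Q$, take a timelike path $\sigma$ from $x$ to $y$, and on it points $x\ll x'\ll y'\ll y$ with $t(y')-t(x')>t(y)-t(x)-\eta$. The pairs $(p,q)$ such that
\[
p\ll x',\qquad y'\ll q,\qquad t(y')-t(x')>t(q)-t(p)-\eta
\]
form an open neighborhood of $(x,y)$. Each of them is joined by a path containing $\sigma[x',y']$. Cover $Q$ with finitely many such neighborhoods, and let $\Sigma$ be the union of the corresponding arcs $\sigma[x',y']$.
\end{proof}

The next proposition is the main step. We add skeletons one at a time, with rapidly decreasing weights. Each is chosen so that the pairs to which the previous ones give even a very small distance can spend almost all of their time in it. An earlier start then gains more length than is lost in changing route.

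\begin{proposition}\label{reg}
Let $L_0$ be a length functional and let $\epsilon>0$. There is a length functional $L$, with $L_0\le L\le L_0+\epsilon$, such that $d=d_L$ satisfies
\begin{itemize}
\item[(R1)] $d(x,y)>0$ if and only if $x\ll y$,
\item[(R2)] $d(x,z)>d(y,z)$ if $x<y\ll z$, and $d(x,z)>d(x,y)$ if $x\ll y<z$.
\end{itemize}
\end{proposition}

\begin{proof}
Set $\epsilon_n=\epsilon/(4(n!)^2)$ for $n\ge1$, and $r_n=\sum_{k>n}2k\epsilon_k$ for $n\ge0$. In this series each term is at most half of the previous one, so
\[
r_0\le\epsilon,\qquad r_n/\epsilon_n\le 4/(n+1)\quad(n\ge 1).
\]
Suppose that the length functional $L_{n-1}$ has been defined. By Prop.\ \ref{cont},
\[
Q_n=P_n\cup\{(x,y)\in B_n\times B_n:\ d_{L_{n-1}}(x,y)\ge\epsilon_n/n\}
\]
is a compact subset of $I$. Let $\Sigma_n$ be a skeleton given by Lemma \ref{skel} for $Q_n$ and $\eta=1/n$. A path with endpoints in $B_n$ lies in $\{|t|\le n\}$, so we may intersect $\Sigma_n$ with this set. Then $L_{\Sigma_n}\le 2n$ on all paths. Define
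\[
L_n=L_{n-1}+\epsilon_nL_{\Sigma_n},\qquad L=\lim_n L_n .
\]
We have $0\le L-L_n\le r_n$, so $L$ is a length functional and $L_0\le L\le L_0+\epsilon$. By the choice of $\Sigma_n$,
\begin{equation}\label{gain}
d(x,y)\ge\epsilon_n\big(t(y)-t(x)-1/n\big)\qquad\text{for }(x,y)\in Q_n .
\end{equation}
If $x\ll y$, then $t(x)<t(y)$, and $(x,y)\in P_n$ for all large $n$. Hence (\ref{gain}) and Prop.\ \ref{cont} give (R1).

Let $x<y\ll z$, and let $\gamma$ be an $L$-maximizer from $y$ to $z$. By (R1), $L(\gamma)>0$. For all large $n$, both $x$ and $\gamma$ lie in $B_n$, and
\[
L_{n-1}(\gamma)\ge L(\gamma)-r_{n-1}>\epsilon_n/n .
\]
By Prop.\ \ref{cont}(i) there is then a point $w$ of $\gamma$, depending on $n$, with $L_{n-1}(\gamma[y,w])=\epsilon_n/n$. It follows that
\begin{equation}\label{loss}
L(\gamma[y,w])\le\epsilon_n/n+\epsilon_n\big(t(w)-t(y)\big)+r_n .
\end{equation}
Since $x\le y$, we have $d_{L_{n-1}}(x,w)\ge\epsilon_n/n$, so $(x,w)\in Q_n$. Moreover,
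\[
d(x,z)\ge d(x,w)+L(\gamma[w,z])=d(x,w)+d(y,z)-L(\gamma[y,w]).
\]
Applying (\ref{gain}) to $(x,w)$ and using (\ref{loss}), we get
\[
d(x,z)-d(y,z)\ge\epsilon_n\Big(t(y)-t(x)-\frac{2}{n}-\frac{r_n}{\epsilon_n}\Big).
\]
As $t(x)<t(y)$, the right-hand side is positive for large $n$. The construction is symmetric under time reversal, so the other inequality in (R2) follows in the same way.
\end{proof}

A Lorentzian distance $d$ is {\em finitely compact} if, for all $p\ll q$ and $c>0$, the sets
\[
\{x\in J^+(q):d(p,x)\le c\},\qquad\{x\in J^-(p):d(x,q)\le c\}
\]
are compact. This analog of properness is due to Busemann \cite{Bus} and Beem \cite{Beem}. See \cite{Tak} for Lorentzian length spaces.

\begin{proposition}\label{fin}
There is a length functional $L_0$ such that $d_L$ is finitely compact for every length functional $L\ge L_0$.
\end{proposition}

\begin{proof}
The triples $(p,q,w)$ with $(p,q)\in P_n$, $q\le w$ and $t(w)=n+1$ form a compact set, by Cor.\ \ref{ger}(ii) and the closedness of $J$. The corresponding pairs $(p,w)$ form a compact set $Q_n^+$, which lies in $I$ by push-up.

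Take a skeleton given by Lemma \ref{skel} for $Q_n^+$ and $\eta=1/2$, and let $\Sigma_n^+$ be its intersection with $\{n\le t\le n+1\}$. Each pair $(p,w)\in Q_n^+$ is joined by a path which spends time at most $1/2$ outside the original skeleton. Since $t(p)\le n$, this path has $L_{\Sigma_n^+}\ge1/2$. Define $\Sigma_n^-\subset\{-n-1\le t\le-n\}$ dually, and set
\[
L_0=\sum_{n\ge 1} n\,\big(L_{\Sigma_n^+}+L_{\Sigma_n^-}\big).
\]
A compact set meets only finitely many of these skeletons, so $L_0$ is a length functional.

Let $L\ge L_0$, $p\ll q$ and $c>0$. Choose $n>2c$ with $(p,q)\in P_n$. If $q\le x$ and $t(x)\ge n+1$, a path from $q$ to $x$ contains a point $w$ with $t(w)=n+1$. Hence $d_L(p,x)\ge d_L(p,w)\ge n/2>c$. So the closed set $\{x\in J^+(q):d_L(p,x)\le c\}$ is contained in the compact set $J^+(q)\cap\{t\le n+1\}$. The other case is dual.
\end{proof}

\subsection{Lorentzian length spaces}

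We drop the standing assumptions and recall the definitions of \cite{KS}. A {\em Lorentzian pre-length space} $(M,\rho,I,J,d)$ consists of a metric space, a preorder $J$, a transitive relation $I\subset J$, and a lower semi-continuous function $d\colon M\times M\to[0,\infty]$. The function $d$ is positive exactly on $I$, and satisfies the reverse triangle inequality on triples $x\le y\le z$. It follows that $I$ is open and that push-up holds.

{\em Causal} (resp.\ {\em timelike}) {\em curves} are the non-constant locally $\rho$-Lipschitz curves $\sigma$ such that $(\sigma(s),\sigma(s'))$ belongs to $J$ (resp.\ $I$) for $s<s'$. The {\em $d$-length} of $\sigma\colon[a,b]\to M$ is the infimum of $\sum_i d(\sigma(s_{i-1}),\sigma(s_i))$ over the partitions of $[a,b]$. The space is a {\em Lorentzian length space} if the following conditions hold.
\begin{itemize}
\item[(K1)] Points $x<y$ are joined by a causal curve, and points $x\ll y$ by a timelike curve.
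\item[(K2)] The space is locally causally closed. This is automatic if $J$ is closed.
\item[(K3)] Every point has an open neighborhood $\Omega$ such that the causal curves in $\Omega$ have uniformly bounded $\rho$-length, and $I^\pm(y)\cap\Omega\ne\emptyset$ for $y\in\Omega$. Moreover, some finite continuous function $\omega$ makes $\Omega$ a Lorentzian pre-length space. Points $p<q$ of $\Omega$ are joined by a causal curve of $d$-length $\omega(p,q)\le d(p,q)$, and no causal curve in $\Omega$ from $p$ to $q$ is longer.
\item[(K4)] $d(x,y)$ is the supremum of the $d$-lengths of the causal curves from $x$ to $y$, and is zero if there are none.
\end{itemize}
It is {\em globally hyperbolic} if the diamonds $J^+(x)\cap J^-(y)$ are compact and
\begin{itemize}
\item[($\beta$)] the causal curves contained in a compact set have uniformly bounded $\rho$-length.
\end{itemize}
In this case $d$ is finite and continuous \cite[Thm.\ 3.28]{KS}.

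We call the space {\em regular} if, whenever $x\ll y$, any two distinct points of a causal curve from $x$ to $y$ of $d$-length $d(x,y)$ are chronologically related. In other words, such maximizers are timelike up to reparametrization, and are strictly longer than the competitors which contain a null segment. This is the global form of the regular localizability of \cite{KS}.

\begin{theorem}\label{main}
For a second countable topological preordered space $(M,\mathscr{T},J)$ the following properties are equivalent.
\begin{itemize}
\item[(i)] There are a metric $\rho$ inducing $\mathscr{T}$, a relation $I$ and a function $d$ such that $(M,\rho,I,J,d)$ is a globally hyperbolic Lorentzian length space.
\item[(ii)] The properties $(\star)$, $(\delta)$ and $(\chi)$ hold.
\item[(iii)] There are $\rho$, $I$ and $d$ as in (i) such that, in addition, the space is regular, $d$ is finitely compact, and $\rho$ belongs to an adapted pair. In particular, $\rho$ is proper.
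\end{itemize}
For every structure as in (i) we have $I=\Int J$.
\end{theorem}

\begin{proof}
The implication (iii) $\Rightarrow$ (i) is trivial.

Assume (i). Property ($\star$) is Thm.\ \ref{ming}. If $x<y$, a causal curve from $x$ to $y$ has connected image, so it contains a third point. This gives ($\delta$). Since $d$ is finite and $d(x,x)\ge2d(x,x)$, the relation $I$ is irreflexive. By (K3) and (K1), every point $x$ is the initial point of a timelike curve and the final point of another. So $x$ is an accumulation point of $I^+(x)$ and of $I^-(x)$.

As $I$ is open, $I\subset\Int J$. If $(x,y)\in\Int J$, we can choose $x'\in I^+(x)$ so close to $x$ that $x'\le y$, and push-up gives $(x,y)\in I$. Thus $I=\Int J$, and ($\chi$) holds.

Assume (ii). Let $I=\Int J$, and let $(\rho,t)$ be an adapted pair. Apply Prop.\ \ref{reg}, with any $\epsilon$, to the functional $L_0$ of Prop.\ \ref{fin}, and let $d=d_L$. By Prop.\ \ref{cont} and (R1), $(M,\rho,I,J,d)$ is a Lorentzian pre-length space with finite and continuous $d$. By Prop.\ \ref{fin}, $d$ is finitely compact.

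Non-constant paths are causal curves, so (K1) is Prop.\ \ref{paths}. Property (K2) holds because $J$ is closed. Let $\gamma$ be an $L$-maximizer from $x$ to $y$. By Prop.\ \ref{cont}(ii) and (L1), every partition sum of $d$ along $\gamma$ equals $L(\gamma)=d(x,y)$, so the $d$-length of $\gamma$ is $d(x,y)$. No causal curve from $x$ to $y$ is longer, by the definition of $d$-length. This gives (K4).

For (K3), take $\Omega=I^+(p)\cap I^-(q)$ containing the given point, and $\omega=d|_{\Omega\times\Omega}$. By push-up, every causal curve with endpoints in $\Omega$ stays in $\Omega$, and in particular the $L$-maximizers do. The $\rho$-length of such a curve is at most $t(q)-t(p)$, and $I^\pm(y)\cap\Omega\neq\emptyset$ by ($\chi$). Hence (K3) holds. The diamonds are compact by ($\star$) and (F1), and ($\beta$) is Cor.\ \ref{ger}(i).

It remains to prove regularity. Let $x\ll y$, and let $p<q$ be points of a causal curve from $x$ to $y$ of $d$-length $d(x,y)$. Suppose that $d(p,q)=0$. By the definition of $d$-length,
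\[
0<d(x,y)\le d(x,p)+d(q,y).
\]
If $d(q,y)>0$, then $p<q\ll y$, and (R2) gives
\[
d(x,y)\ge d(x,p)+d(p,y)>d(x,p)+d(q,y),
\]
a contradiction. The case $d(x,p)>0$ is dual. Therefore $p\ll q$.
\end{proof}

\begin{example}
Neither ($\delta$) nor ($\chi$) can be omitted from (ii). On $\mathbb{R}\times\{0,1\}$, let $(s,i)\le(s',j)$ if $s'-s\ge|i-j|$. Then ($\star$) and ($\chi$) hold, but there is no point strictly between $(0,0)$ and $(1,1)$. On $\mathbb{R}^2$, let $(s,u)\le(s',u')$ if $u=u'$ and $s\le s'$. Then ($\star$) and ($\delta$) hold, but $\Int J=\emptyset$.
\end{example}

\begin{remark}
Second countability is not a real restriction. For an arbitrary topology, (i) holds if and only if $\mathscr{T}$ is metrizable and (ii) holds.

Indeed, the proof of necessity did not use countability. Conversely, a metrizable space satisfying (ii) is locally compact and paracompact, so it is a disjoint union of second countable open sets $M_\alpha$. Let $x\le y$. The compact metrizable space $J^+(x)\cap J^-(y)$ has an adapted pair by Thm.\ \ref{pair}. The first part of the proof of Prop.\ \ref{paths}, which does not use ($\chi$), then gives an arc from $x$ to $y$. So causally related points lie in the same $M_\alpha$. Apply Thm.\ \ref{main} to each $M_\alpha$, truncate the metrics at $1$, and set $\rho=1$ and $d=0$ between different pieces.
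\end{remark}

\begin{remark}
The pair $(M,d)$ is also a Lorentzian metric space in the sense of \cite{BMS}. The function $d$ is continuous, and the chronological diamonds are relatively compact. Moreover, $d$ distinguishes points: if $x\not\le y$, every $z\ll x$ sufficiently close to $x$ has $d(z,x)>0=d(z,y)$.
\end{remark}

A given globally hyperbolic Lorentzian length space need not be regular. For instance, on the Minkowski plane with its usual order take $d=\max\{\Delta s-|\Delta u|,0\}$, where $s$ is the time coordinate and $u$ the space coordinate. The broken line through $(0,0)$, $(1,1)$ and $(2,1)$ is a maximizer of positive length with a null segment. Our last result shows that an arbitrarily small change of $d$ always removes this behavior.

\begin{theorem}\label{approx}
Let $(M,\rho_0,I,J,d_0)$ be a second countable globally hyperbolic Lorentzian length space, and let $\epsilon>0$. There is a function $d$, with
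\[
d_0\le d\le d_0+\epsilon\quad\text{on }M\times M,
\]
such that $(M,\rho_0,I,J,d)$ is a regular globally hyperbolic Lorentzian length space.
\end{theorem}

\begin{proof}
By Thm.\ \ref{main}, the properties ($\star$), ($\delta$) and ($\chi$) hold and $I=\Int J$. Fix an adapted pair, and let $L_0(\gamma)$ be the $d_0$-length of the path $\gamma$.

We check that $L_0$ is a length functional. Refining a partition does not increase its sum, which gives (L1). Since $L_0(\gamma)\le d_0(x,y)$, the functional is finite and (L3) holds. Let $\gamma_n\to\gamma$, where $\gamma_n$ goes from $x_n$ to $y_n$, and let $s_0<\dots<s_m$ be a partition of the domain of $\gamma$. The points $x_n,\hat\gamma_n(s_1),\dots,\hat\gamma_n(s_{m-1}),y_n$ lie in this order on $\gamma_n$, and converge to $\gamma(s_0),\dots,\gamma(s_m)$. By the continuity of $d_0$, $\limsup L_0(\gamma_n)$ is at most the sum associated with the partition. Taking the infimum over partitions gives (L2).

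Every causal curve for $\rho_0$ is a reparametrized path, so $d_{L_0}=d_0$ by (K4). Prop.\ \ref{reg} now provides $d=d_L$ satisfying (R1), (R2) and $d_0\le d\le d_0+\epsilon$.

Next we show that every path $\gamma$ from $x$ to $y$, with $x<y$, is $\rho_0$-rectifiable. Given a partition, join its consecutive points by causal curves for $\rho_0$, as allowed by (K1). Their concatenation lies in the compact set $J^+(x)\cap J^-(y)$. By ($\beta$), the $\rho_0$-length of the polygon inscribed in $\gamma$ is bounded independently of the partition. So $\gamma$ can be parametrized by $\rho_0$-arc length. It then becomes a causal curve for $\rho_0$, with the same $d$-length.

Therefore the verification of (K3), (K4) and regularity in the proof of Thm.\ \ref{main} applies to $\rho_0$ as well. The bound on $\rho_0$-lengths in $\Omega$ comes from ($\beta$), as $\Omega$ is relatively compact. Properties (K1), (K2) and global hyperbolicity involve only $\rho_0$, $I$ and $J$, which have not changed.
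\end{proof}

\section{Conclusions}

It was known that global hyperbolicity of a Lorentzian length space can be read from its topology and causal relation. We have shown that the very existence of a globally hyperbolic Lorentzian length structure can be read from them too (Thm.\ \ref{main}). For locally compact second countable spaces, ($\star$) alone accounts for the metric and for a Cauchy time function (Thm.\ \ref{pair}). The properties ($\delta$) and ($\chi$) account for the curves, the chronological relation and the Lorentzian distance.

As a consequence, a statement about topology and causality which holds for all proper, regular and finitely compact globally hyperbolic Lorentzian length spaces holds for all second countable globally hyperbolic ones. Regularity can even be obtained by a uniformly small change of the distance (Thm.\ \ref{approx}).

The distances constructed here are far from unique, and we make no claim about non-branching or curvature bounds for them. It would be interesting to know which restrictions on the order are imposed by those stronger properties.

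\begin{thebibliography}{99}

\bibitem{AGKS} S.~B. Alexander, M. Graf, M. Kunzinger and C. S\"amann, Generalized cones as Lorentzian length spaces: causality, curvature, and singularity theorems, arXiv:1909.09575.

\bibitem{Beem} J.~K. Beem, Globally hyperbolic space-times which are timelike Cauchy complete, Gen. Relativ. Gravit. 7 (1976) 339--344.

\bibitem{BS} P. Bernard and S. Suhr, Lyapounov functions of closed cone fields: from Conley theory to time functions, Commun. Math. Phys. 359 (2018) 467--498.

\bibitem{Bing} R.~H. Bing, Partitioning a set, Bull. Amer. Math. Soc. 55 (1949) 1101--1110.

\bibitem{BG1} A. Burtscher and L. Garc\'ia-Heveling, Time functions on Lorentzian length spaces, arXiv:2108.02693.

\bibitem{BG2} A. Burtscher and L. Garc\'ia-Heveling, Global hyperbolicity through the eyes of the null distance, arXiv:2209.15610.

\bibitem{Bus} H. Busemann, Timelike spaces, Dissertationes Math. 53 (1967).

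\bibitem{BMS} A. Bykov, E. Minguzzi and S. Suhr, Lorentzian metric spaces and GH-convergence: the unbounded case, arXiv:2412.04311.

\bibitem{Car} J.~H. Carruth, A note on partially ordered compacta, Pacific J. Math. 24 (1968) 229--231.

\bibitem{Ger} R. Geroch, Domain of dependence, J. Math. Phys. 11 (1970) 437--449.

\bibitem{KS} M. Kunzinger and C. S\"amann, Lorentzian length spaces, Ann. Global Anal. Geom. 54 (2018) 399--447.

\bibitem{Lev} V.~L. Levin, A continuous utility theorem for closed preorders on a $\sigma$-compact metrizable space, Soviet Math. Dokl. 28 (1983) 715--718.

\bibitem{MMSZ} M. Manzano, K. Mosani, C. S\"amann and O. Zoghlami, Conformal transformations of metric spaces and Lorentzian pre-length spaces, arXiv:2512.05842.

\bibitem{Min13a} E. Minguzzi, Normally preordered spaces and utilities, Order 30 (2013) 137--150.

\bibitem{Min13b} E. Minguzzi, Convexity and quasi-uniformizability of closed preordered spaces, Topology Appl. 160 (2013) 965--978.

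\bibitem{Min19} E. Minguzzi, Causality theory for closed cone structures with applications, Rev. Math. Phys. 31 (2019) 1930001.

\bibitem{Min23} E. Minguzzi, Further observations on the definition of global hyperbolicity under low regularity, arXiv:2302.09284.

\bibitem{Min25} E. Minguzzi, Results on Lorentzian metric spaces, arXiv:2510.24423.

\bibitem{Min26a} E. Minguzzi, Global hyperbolicity meets order completeness, arXiv:2608.03476.

\bibitem{Min26b} E. Minguzzi, Spacetimes as continuous posets: old foundations and new developments, arXiv:2608.19502.

\bibitem{Moi} E.~E. Moise, Grille decomposition and convexification theorems for compact metric locally connected continua, Bull. Amer. Math. Soc. 55 (1949) 1111--1121.

\bibitem{Nac} L. Nachbin, Topology and Order, Van Nostrand, Princeton, 1965.

\bibitem{SV} C. Sormani and C. Vega, Null distance on a spacetime, Class. Quantum Grav. 33 (2016) 085001.

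\bibitem{Tak} K. Takahashi, Completeness conditions for spacetimes with low-regularity metrics, Class. Quantum Grav. 43 (2026) 035011.

\bibitem{Ward} L.~E. Ward, Jr., Partially ordered topological spaces, Proc. Amer. Math. Soc. 5 (1954) 144--161.

\end{thebibliography}

\end{document}
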